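\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{setup}[thm]{Set-up}
\newtheorem{eg}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Q{{\mathbf Q}}
\def\C{{\mathbf C}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\fra{\mathfrak{a}}
\def\frm{\mathfrak{m}}
\def\me{\widetilde{\alpha}}
\def\sm{\smallsetminus}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{On a conjecture of Teissier: the case of arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teissier conjectured, and Dirks and Musta\c{t}\u{a} proved, a lower bound for the minimal exponent of an isolated hypersurface singularity in terms of that of a hyperplane section. We extend this inequality to non-isolated singularities, to sections of any codimension, and to local complete intersections. For log canonical thresholds we extend it to all ideals. These results follow from a formula that writes the drop of the minimal exponent as a combination of reciprocals of polar quotients.
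\end{abstract}

\maketitle

\section{The statement of the results}

Throughout, $X$ is a smooth complex algebraic variety of dimension $n$, and $f$ is a nonzero regular function on $X$ that vanishes at a point $P$. We write $J_f$ for the Jacobian ideal of $f$. The \emph{minimal exponent} $\me_P(f)$ is the negative of the largest root of $b_{f,P}(s)/(s+1)$, where $b_{f,P}$ is the local Bernstein--Sato polynomial. It satisfies $\lct_P(f)=\min\{\me_P(f),1\}$, and for an isolated singularity it is the Arnold exponent. We put $\me_Q(f)=\infty$ if $Q$ is not a singular point of the hypersurface $(f=0)$.

To an isolated singularity, Teissier \cite{Teissier1} attached the least number $\theta_P(f)$ such that $\|df(Q)\|\geq C\cdot{\rm dist}(Q,P)^{\theta_P(f)}$ near $P$, for some $C>0$. His conjecture \cite{Teissier2}, in its form for one smooth hypersurface $H$ through $P$, is the inequality
\begin{equation}\label{eq_Teissier}
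\me_P(f)\geq\me_P(f\vert_H)+\frac{1}{1+\theta_P(f)}.
\end{equation}
Loeser \cite{Loeser} proved it with $\theta_P(f)$ rounded up. Elduque and Musta\c{t}\u{a} \cite{EM} proved the version for log canonical thresholds, and Dirks and Musta\c{t}\u{a} \cite{DM} proved it in full. All three proofs use a family with constant Milnor number, so they need an isolated singularity. For arbitrary singularities, and for local complete intersections, Chen \cite{Chen} proved a qualitative statement. For hypersurfaces it says that if the minimal exponent of $f\vert_H$ is $\geq a$, and that of $f$ is $>a$ away from $H$, then that of $f$ is $>a$ everywhere.

Our goal is to prove the quantitative statement with no assumption on the singularities. An \emph{arc} is a germ of holomorphic map $\gamma\colon(\C,0)\to X$, its \emph{center} is $\gamma(0)$, and $\ord_\gamma$ is the order of vanishing of the pull-back. For any $f$, we define $\theta_P(f)$ by
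\begin{equation}\label{eq_theta}
\frac{\theta_P(f)}{1+\theta_P(f)}=\inf_{U}\,\sup_{\gamma}\frac{\ord_\gamma(J_f)}{\ord_\gamma(f)},
\end{equation}
where $U$ runs over the classical neighborhoods of $P$, and $\gamma$ over the arcs centered in $U$ with $0<\ord_\gamma(f)<\infty$. The right-hand side is $<1$ by the {\L}ojasiewicz gradient inequality, which says that $\|df\|\geq C|f|^{\vartheta}$ near $P$ for some $\vartheta<1$. For an isolated singularity we recover Teissier's invariant, see \cite{Teissier1}. (To deduce (\ref{eq_Teissier}) from the theorem below, one only needs that the new number is at most the old one. This holds because $\ord_\gamma(f)\geq\ord_\gamma(J_f)+\ord_\gamma(\frm_P)$ for arcs centered at $P$, where $\frm_P$ is the ideal of $P$.)

For a proper closed subset $Y$ of $X$, we put
$$\me_P(f;X\sm Y)=\liminf_{Q\to P,\ Q\notin Y}\me_Q(f),$$
and we use the same notation for the other local invariants below.

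\begin{thm}\label{thm_main}
Let $f$ be a regular function on $X$ vanishing at $P$, with arbitrary singularities. If $Y$ is a smooth subvariety of codimension $r\geq 1$, containing $P$, such that $f\vert_Y\neq 0$, then
$$\me_P(f)\geq\min\left\{\me_P(f\vert_Y)+\frac{r}{1+\theta_P(f)},\ \me_P(f;X\sm Y)\right\}.$$
\end{thm}

In particular, (\ref{eq_Teissier}) holds as soon as $\me_P(f)<\me_Q(f)$ for all $Q\notin H$ near $P$. This condition is automatic for an isolated singularity.

We deduce the theorem from a more precise one. Let $I_Y$ be the ideal of $Y$, and let $J_{f,Y}$ be the ideal generated by the $\delta(f)$, for $\delta$ a vector field tangent to $Y$. We call an arc $\gamma$ centered on $Y$ \emph{polar} if
$$0<\ord_\gamma(f)<\infty\quad\text{and}\quad\ord_\gamma(J_{f,Y})\geq\ord_\gamma(f).$$
Its \emph{quotient} is $\ord_\gamma(f)/\ord_\gamma(I_Y)$. Let $R_P(f,Y)$ be the set of numbers that occur, for every neighborhood $U$ of $P$, as the quotient of a polar arc centered in $U$. We will see that $R_P(f,Y)\subseteq[1,1+\theta_P(f)]$.

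\begin{thm}\label{thm_formula}
In the setting of Theorem~\ref{thm_main}, suppose that $P$ is a singular point of $(f=0)$.
\begin{enumerate}
\item[i)] There are $\rho_1,\ldots,\rho_N\in R_P(f,Y)$, with $N\geq 0$, and positive rational numbers $\ell_1,\ldots,\ell_N$ such that
$$\me_P(f)-\me_P(f\vert_Y)=\sum_{i=1}^N\frac{\ell_i}{\rho_i}\quad\text{and}\quad\sum_{i=1}^N\ell_i\leq r,$$
and such that $\sum_i\ell_i=r$ if $\me_P(f)<\me_P(f;X\sm Y)$.
\item[ii)] Let $Y=H$ be a hypersurface, defined by a coordinate $x$. Assume that $x$ is a general linear combination of coordinates centered at $P$, or that $f\vert_H$ has an isolated singularity at $P$. Then $R_P(f,H)$ is the set of classical polar quotients $(B\cdot f)_P/(B\cdot H)_P$. Here $B$ runs over the branches at $P$ of the polar curve, the closure of $\{df\wedge dx=0,\ f\neq 0\}$.
\end{enumerate}
\end{thm}

We next consider an ideal $\fra=(f_1,\ldots,f_c)\neq 0$ vanishing at $P$. Given an arc $\gamma$ and $y\in\C\{\tau\}^c$, we call the pair $(\gamma,y)$ \emph{admissible} if
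$0<\ord\big(\sum_iy_if_i(\gamma)\big)=\ord_\gamma(\fra)<\infty$. We define $\theta_P(\fra)$ by
\begin{equation}\label{eq_theta_ideal}
\frac{\theta_P(\fra)}{1+\theta_P(\fra)}=\inf_U\,\sup_{(\gamma,y)}\frac{\ord\big(\sum_iy_i\,df_i(\gamma)\big)}{\ord_\gamma(\fra)}.
\end{equation}
The supremum is over admissible pairs with $\gamma$ centered in $U$, and the order of a covector on $X$ along $\gamma$ is the least order of its $n$ coefficients. This number is finite and independent of the generators (Remark~\ref{rmk_theta}). For $c=1$ it is given by (\ref{eq_theta}). For a local complete intersection $Z\subset X$, we write $\me_P(X,Z)$ for the minimal exponent defined in \cite{CDMO}.

\begin{thm}\label{thm_ideals}
Let $\fra=(f_1,\ldots,f_c)$ be a nonzero ideal vanishing at $P$.
\begin{enumerate}
\item[i)] If $Y$ is a smooth subvariety of codimension $r\geq1$, containing $P$, with $\fra\cO_Y\neq 0$, then
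$$\lct_P(\fra)\geq\min\left\{\lct_P(\fra\cO_Y)+\frac{r}{1+\theta_P(\fra)},\ \lct_P(\fra;X\sm Y)\right\}.$$
\item[ii)] Suppose that $f_1,\ldots,f_c,g_1,\ldots,g_r$ is a regular sequence in $\frm_P\cO_{X,P}$. If $Z$ is defined by $\fra$ and $Z'$ by $\fra+(g_1,\ldots,g_r)$, then
$$\me_P(X,Z)\geq\min\left\{\me_P(X,Z')-r+\frac{r}{1+\theta_P(\fra)},\ \me_P(X,Z;X\sm Z')\right\}.$$
\end{enumerate}
\end{thm}

Part i) contains the main theorem of \cite{EM}. In part ii), the subscheme $Y$ defined by the $g_j$ may be singular; when it is smooth, we have $\me_P(X,Z')-r=\me_P(Y,Z\cap Y)$. For $r=1$, part ii) implies \cite[Theorem~1.1]{Chen} and replaces the strict inequality there by an explicit gap.

For the proof we study the poles of the integrals
$$\int|f|^{2s}\|x\|^{2t}\varphi,$$
where $x=(x_1,\ldots,x_r)$ are equations of $Y$ and $\varphi$ is a test function. After the trivial poles are removed, the polar lines bound a concave piecewise linear function $\Lambda(t)$ on $[-r,0]$. Using a theorem of Davis, L\H{o}rincz and Yang \cite{DLY}, we show that $\Lambda(0)=\me_P(f)$ and $\Lambda(-r)=\me_P(f\vert_Y)$. The nonzero slopes of $\Lambda$ are reciprocals of polar quotients. The link between the polar lines of such integrals and polar geometry is due to Loeser \cite{Loeser2} and Sabbah \cite{Sabbah}; we use it in the form given by Brian\c{c}on, Maisonobe and Merle \cite{BMM} and by Maisonobe \cite{Maisonobe}. Relating a cyclic cover to a weight along $H$ is an idea from \cite{EM}. For log canonical thresholds, the related connection between faces of the log canonical polytope and Bernstein--Sato ideals appears in \cite{BVV}.

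\begin{rmk}
Theorem~\ref{thm_formula} also gives an upper bound. For any singular point $P$ and a general $H$, the drop $\me_P(f)-\me_P(f\vert_H)$ is at most the reciprocal of the smallest polar quotient, and it is $0$ if the polar curve is empty at $P$. A general polar curve is transverse to $H$ (see \cite[Chapitre~IV]{Teissier3}), so each polar quotient is $\geq{\rm mult}_P(f)$. This refines the bound $1/{\rm mult}_P(f)$ in \cite[Theorem~1.5]{DM}. For isolated singularities, an upper bound of this kind goes back to \cite{Loeser}.
\end{rmk}

\begin{rmk}
Both terms in Theorem~\ref{thm_main} are needed, and the bound is attained for all $n$ and $r$; see Section~3. For an isolated singularity and a general $H$, the number $1+\theta_P(f)$ is the largest polar quotient. One might hope to replace it by the mean polar quotient $1+\mu^{(n)}/\mu^{(n-1)}$, where $\mu^{(i)}$ is the Milnor number of a general $i$-dimensional section (compare the question of Pham discussed in \cite{Kim}). Example~\ref{eg_mean} shows that this is false. We do not know whether the weaker inequality $\me_P(f)\geq\sum_{i=1}^n\mu^{(i-1)}/(\mu^{(i-1)}+\mu^{(i)})$, an analogue of \cite{DP}, always holds.
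\end{rmk}

\section{Proofs of the main results}

We first list the results that we use. For a nonzero regular function $h$ on a smooth variety $M$, the function $Q\mapsto\me_Q(h)$ is lower semicontinuous and takes finitely many values. It is unchanged by analytic changes of coordinates and by pull-back via smooth morphisms. We also need the following two properties.
\begin{itemize}
\item \emph{Restriction} \cite[Theorem~E]{MP}: if $M'\subseteq M$ is a smooth subvariety and $h\vert_{M'}\neq 0$, then $\me_Q(h)\geq\me_Q(h\vert_{M'})$ for $Q\in M'$.
\item \emph{Thom--Sebastiani} \cite[Theorem~0.8]{Saito}: on $M\times\C^{2r}$ we have $\me_{(Q,0)}\big(h+\sum_{j=1}^r\eta_ju_j\big)=\me_Q(h)+r$.
\end{itemize}
The next statement is the local form of \cite[Theorem~1.1]{DLY}.

\begin{thm}[Davis--L\H{o}rincz--Yang]\label{thm_DLY}
For a compactly supported $C^\infty$ form $\omega$ of top degree on $M$, the meromorphic continuation of $\frac{1}{\Gamma(s+1)}\int_M|h|^{2s}\omega$ is holomorphic for $\re s>-\min\{\me_Q(h)\mid Q\in{\rm supp}(\omega)\}$. If $\me_Q(h)<\infty$, then every neighborhood of $Q$ contains the support of some $\omega$ for which this function has a pole at $-\me_Q(h)$.
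\end{thm}

Given nonzero holomorphic functions $h,g$ on a connected complex manifold $V$ of dimension $n$, let $W_{h,g}$ be the closure in $T^*V\times\C^2$ of
$$\left\{(Q,\xi,s,t)\ \middle|\ h(Q)g(Q)\neq 0,\ \ \xi=s\frac{dh}{h}(Q)+t\frac{dg}{g}(Q)\right\}.$$
This is an irreducible analytic set of dimension $n+2$. Part i) below is from \cite{BMM} and is recalled in the introduction of \cite{Maisonobe}. Part ii) is \cite[R\'esultats~4 and~6]{Maisonobe}, for the section $1$ of $\cO_V$.

\begin{thm}[Brian\c{c}on--Maisonobe--Merle, Maisonobe]\label{thm_slopes}
With this notation, the following hold.
\begin{enumerate}
\item[i)] Each irreducible component $C$ of $W_{h,g}\cap(hg=0)$ has dimension $n+1$. It projects onto a line $\Delta_C\subset\C^2$, defined by a linear form with nonnegative integer coefficients.
\item[ii)] Around each $Q\in V$ there is an identity $b(s,t)h^sg^t=D(s,t)\,h^{s+1}g^{t+1}$, where $D$ is a differential operator depending polynomially on $s,t$, and $b\neq 0$ is a product of affine linear forms. The zero set of each factor is parallel to $\Delta_C$, for some component $C$ that meets the fiber over $Q$.
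\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk_theta}
Let us check the assertions about (\ref{eq_theta_ideal}). An admissible pair has $y(0)\neq 0$, so we may rescale to get $\|y(0)\|=1$. Put $m=\ord_\gamma(\fra)$ and $j=\ord\big(\sum_iy_idf_i(\gamma)\big)$. The gradient inequality for $\sum_iy_if_i$ near the compact set $\{P\}\times\{\|y\|=1\}$ gives $\min\{m,j\}\leq\vartheta m$, with $\vartheta<1$ fixed. Hence $j\leq\vartheta m$, and $\theta_P(\fra)$ is finite. If $f_i=\sum_ka_{ik}f'_k$ for other generators $f'_k$, put $y'_k=\sum_iy_ia_{ik}(\gamma)$. Then $(\gamma,y')$ is admissible, and the two covectors differ by one of order $\geq m>j$. So $\theta_P(\fra)$ does not depend on the generators.
\end{rmk}

\begin{setup}\label{setup}
Let $f$, $Y$ and $P$ be as in Theorem~\ref{thm_formula}, and put
$$\alpha=\me_P(f),\qquad\alpha_Y=\me_P(f\vert_Y),\qquad\alpha^\circ=\me_P(f;X\sm Y).$$
We have $\alpha_Y\leq\alpha\leq\alpha^\circ$ and $\alpha<\infty$. We may assume that $X$ is affine, with algebraic coordinates $z_1,\ldots,z_{n-r},x_1,\ldots,x_r$ centered at $P$, and that $Y$ is defined by $x=0$. The coordinates identify a relatively compact neighborhood of $P$ with a ball $U_0\subset\C^n$. We take it so small that $\me_Q(f)\geq\alpha$ on $U_0$, $\me_Q(f)\geq\alpha^\circ$ on $U_0\sm Y$, and $\me_Q(f\vert_Y)\geq\alpha_Y$ on $U_0\cap Y$.

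For $\varphi\in C_c^\infty(U_0)$, let
$$\zeta_\varphi(s,t)=\frac{1}{\Gamma(s+1)}\int|f|^{2s}\|x\|^{2t}\varphi\,dz\,dx.$$
In integrals, $dz$, $dx$, etc.\ denote Lebesgue measures. The integral converges for $\re s>0$ and $\re t>-r$. Pulling back to a log resolution of $f\cdot I_Y$ shows that $\zeta_\varphi$ extends meromorphically to $\C^2$. Its poles lie on the \emph{candidate lines}
$$\ord_E(f)\,s+\ord_E(I_Y)\,t+k=0,$$
where $E$ is one of the finitely many components of the total transform and $k$ is a positive integer. This family of lines is locally finite and independent of $\varphi$. A candidate line is either \emph{horizontal}, that is, $t$ is constant on it, or it has the form
$$s=-L(t),\quad\text{where}\quad L(t)=\beta+\kappa t,\quad\beta\in\Q_{>0},\quad\kappa\in\Q_{\geq 0}.$$
Let $\cL$ be the set of those $L$ such that every neighborhood of $P$ contains the support of some $\varphi$ for which $\zeta_\varphi$ has a pole along $s=-L(t)$.

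We also fix a nonzero radial function $\chi\geq 0$ in $C_c^\infty(\C^r\sm\{0\})$.
\end{setup}

\begin{rmk}\label{rmk_specialize}
We pass between one and two variables as follows.
\begin{enumerate}
\item[a)] If $\zeta_\varphi$ has a pole along $s=-L(t)$, then $\zeta_\varphi(\,\cdot\,,t_0)$ has a pole at $-L(t_0)$ for all $t_0$ outside a closed discrete subset of $\C$. Indeed, it suffices to avoid the other candidate lines and the zeros of the leading Laurent coefficient along the line.
\item[b)] Fix $(s_0,t_0)$. Suppose that every neighborhood of $P$ contains the support of some $\varphi$ such that $\zeta_\varphi$ has a non-horizontal polar line through $(s_0,t_0)$. Then $L(t_0)=-s_0$ for some $L\in\cL$, since only finitely many candidate lines pass through this point.
\end{enumerate}
\end{rmk}

We first determine the possible slopes of the elements of $\cL$.

\begin{lem}\label{lem_polar}
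If $\gamma$ is a polar arc, then $\ord_\gamma(J_f)=\ord_\gamma(f)-\ord_\gamma(I_Y)$. Consequently, $R_P(f,Y)\subseteq[1,1+\theta_P(f)]$.
\end{lem}

\begin{proof}
Let $m=\ord_\gamma(f)$, $e=\ord_\gamma(I_Y)\geq1$, and $j=\min_i\ord_\gamma(\partial f/\partial x_i)$. The ideal $J_{f,Y}$ is generated by the $\partial f/\partial z_k$ and the $x_l\,\partial f/\partial x_i$. Hence $\ord_\gamma(\partial f/\partial z_k)\geq m$ for all $k$, and $e+j\geq m$. Differentiating $f\circ\gamma$ gives $m-1\geq\min\{m,e+j-1\}$. Therefore $e+j=m$ and $\ord_\gamma(J_f)=j$. For the quotient $\rho=m/e$ we get $0\leq 1-1/\rho=j/m$, and the last assertion follows from (\ref{eq_theta}).
\end{proof}

Let $\pi\colon M\to X$ be the blow-up along $Y$ (the identity if $r=1$), and put $h=f\circ\pi$. By a \emph{chart} we mean a connected classical open set $V\subseteq M$, together with a generator $g$ of $I_Y\cO_V$.

\begin{lem}\label{lem_W}
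In a chart, let $p=(Q,\xi_0,s_0,t_0)$ be a point of $W_{h,g}\cap(hg=0)$ with $s_0t_0\neq 0$. There are arcs in $W_{h,g}$ centered at $p$ and not contained in $(hg=0)$. The image in $X$ of any such arc is polar, with quotient $-t_0/s_0$.
\end{lem}

\begin{proof}
Such arcs exist by the curve selection lemma. Write one as $\big(\widetilde\gamma(\tau),\xi(\tau),s(\tau),t(\tau)\big)$. For $\tau\neq 0$ we have
\begin{equation}\label{eq_xi}
\xi(\tau)=s(\tau)\frac{dh}{h}\big(\widetilde\gamma(\tau)\big)+t(\tau)\frac{dg}{g}\big(\widetilde\gamma(\tau)\big).
\end{equation}
Pairing with $\widetilde\gamma'(\tau)$ and taking the residue at $0$ gives $s_0\ord_{\widetilde\gamma}(h)+t_0\ord_{\widetilde\gamma}(g)=0$. One of the two orders is positive, hence both are, and their ratio is $-t_0/s_0$.

A vector field $\delta$ tangent to $Y$ lifts to a vector field $\widetilde\delta$ on $M$ tangent to $\pi^{-1}(Y)$, so $\widetilde\delta(g)/g$ is holomorphic. Pairing (\ref{eq_xi}) with $\widetilde\delta$ and using $s_0\neq 0$, we see that $\delta(f)/f$ is holomorphic along $\pi\circ\widetilde\gamma$. Hence this arc is polar.
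\end{proof}

\begin{lem}\label{lem_slope}
If $L(t)=\beta+\kappa t$ lies in $\cL$ and $\kappa>0$, then $1/\kappa\in R_P(f,Y)$.
\end{lem}

\begin{proof}
Cover the compact set $\pi^{-1}(P)$ by finitely many charts $(V_i,g_i)$, where $V_i$ is a neighborhood of a point $Q_i\in\pi^{-1}(P)$ on which the identity of Theorem~\ref{thm_slopes}ii) holds, with a polynomial $b_i$. Choose $\varphi$ such that $\zeta_\varphi$ has a pole along $s=-L(t)$ and $\pi^{-1}({\rm supp}\,\varphi)\subseteq\bigcup_iV_i$. On $V_i$ we have $\|x\|^2=e_i|g_i|^2$, with $e_i$ smooth and positive. A partition of unity gives
$$\Gamma(s+1)\zeta_\varphi(s,t)=\sum_i\int_{V_i}|h|^{2s}|g_i|^{2t}e_i^t\,\omega_i,$$
where the $\omega_i$ are smooth forms with compact support. We apply the functional equation and its conjugate repeatedly, and integrate by parts. This shows that the poles of the $i$-th integral lie on translates of the lines on which $b_i$ vanishes (conjugation preserves their directions, which are rational).

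Since $1/\Gamma$ is entire, there are an index $i$ and a component $C$ of $W_{h,g_i}\cap(hg_i=0)$, meeting the fiber over $Q_i$, such that $\Delta_C$ is the line $s+\kappa t=0$. The points with $(s,t)\neq(0,0)$ are dense in $C$, and they satisfy $st\neq 0$. Some of them therefore lie over points arbitrarily close to $Q_i$. By Lemma~\ref{lem_W}, they give polar arcs with quotient $1/\kappa$, centered arbitrarily close to $P$.
\end{proof}

\begin{lem}\label{lem_constant}
If the constant function $\beta$ lies in $\cL$, then $\beta\geq\alpha^\circ$.
\end{lem}

\begin{proof}
Suppose that $\beta<\alpha^\circ$, and fix an integer $N>\beta$. Iterating the Bernstein--Sato equation of $f$ and its conjugate, we get a nonzero polynomial $B(s)$ and a differential operator $D(s)$ of some order $q$, polynomial in $s$, such that
\begin{equation}\label{eq_Bernstein}
B(s)\int|f|^{2s}\psi=\int|f|^{2s+2N}D(s)\psi\quad\text{for}\quad\psi\in C_c^\infty(U_0),\ \re s>0.
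\end{equation}
Let $\varphi\in C_c^\infty(U_0)$, let $t_0>q/2$ be real, and put $\psi=\|x\|^{2t_0}\varphi$. Choose a smooth function $\lambda$ on $\C^r$ that is $0$ near the origin and $1$ outside the unit ball. The functions $\psi_k=\lambda(kx)\psi$ lie in $C_c^\infty(U_0\sm Y)$ and converge to $\psi$ in the $C^q$ norm.

By (\ref{eq_Bernstein}), the continuations of $\frac{1}{\Gamma(s+1)}\int|f|^{2s}\psi_k$ converge to $\zeta_\varphi(s,t_0)$, uniformly on a small circle around $-\beta$ that avoids the roots of $B$. By Theorem~\ref{thm_DLY}, they are all holomorphic for $\re s>-\alpha^\circ$. The maximum principle shows that $\zeta_\varphi(s,t_0)$ is holomorphic at $-\beta$. This holds for every $\varphi$ and every $t_0>q/2$, so $\beta\notin\cL$ by Remark~\ref{rmk_specialize}a).
\end{proof}

The next two lemmas treat the ends of the interval $[-r,0]$.

\begin{lem}\label{lem_left}
We have $\min_{L\in\cL}L(-r)=\alpha_Y$.
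\end{lem}

\begin{proof}
For $k\geq 1$, consider the smooth variety
$$M_k=\{(Q,w,u)\in X\times(\C^r\sm\{0\})\times\C\mid x(Q)=u^kw\},$$
with coordinates $z,w,u$. Let $h_k=f(z,u^kw)$ be the pull-back of $f$. Its minimal exponent is $\geq\alpha_Y$ at every point over $U_0$. Indeed, where $u\neq 0$ the map $M_k\to X$ is smooth, and $\alpha\geq\alpha_Y$. Where $u=0$ we use Restriction, since $(u=0)$ is smooth over $Y$ and on it $h_k$ is the pull-back of $f\vert_Y$.

The function $x\mapsto\int_\C|u|^{-2kr}\chi(x/u^k)\,du$ is positive, radial, and homogeneous of degree $2/k-2r$. So the substitution $x=u^kw$ gives, for $\re s>0$ and some $C_k>0$,
$$\frac{1}{\Gamma(s+1)}\int|h_k|^{2s}\varphi(z,u^kw)\chi(w)\,dz\,dw\,du=C_k\,\zeta_\varphi\left(s,-r+\tfrac1k\right).$$
The test function on the left has compact support, because $w$ stays away from $0$. By Theorem~\ref{thm_DLY}, the function $\zeta_\varphi(s,-r+1/k)$ is holomorphic for $\re s>-\alpha_Y$. Given $L\in\cL$, Remark~\ref{rmk_specialize}a) now yields $L(-r+1/k)\geq\alpha_Y$ for $k\gg 0$. Hence $L(-r)\geq\alpha_Y$.

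We next show that equality is attained. For $\re s>0$, the function $|f|^{2s}\varphi$ is continuous with compact support. Using polar coordinates in $x$, we get
$$\lim_{t\downarrow-r}(t+r)\zeta_\varphi(s,t)=\frac{\pi^r}{(r-1)!}\cdot\frac{1}{\Gamma(s+1)}\int|f(z,0)|^{2s}\varphi(z,0)\,dz.$$
Thus $(t+r)\zeta_\varphi$ has no pole along the line $t=-r$, and its restriction to this line is the continuation of the right-hand side. By Theorem~\ref{thm_DLY} for $f\vert_Y$, there are $\varphi$ supported arbitrarily close to $P$ for which this restriction has a pole at $-\alpha_Y$. For these $\varphi$, the function $(t+r)\zeta_\varphi$ is not holomorphic at $(-\alpha_Y,-r)$. It therefore has a polar line through this point, and that line is not horizontal. We conclude by Remark~\ref{rmk_specialize}b).
\end{proof}

\begin{lem}\label{lem_right}
We have $\min_{L\in\cL}L(0)=\alpha$.
\end{lem}

\begin{proof}
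By Theorem~\ref{thm_DLY}, there are $\varphi$ supported arbitrarily close to $P$ such that $\zeta_\varphi(s,0)$ has a pole at $-\alpha$. Since $t=0$ is not a candidate line, Remark~\ref{rmk_specialize}b) gives $L\in\cL$ with $L(0)=\alpha$. It remains to show that $\beta\geq\alpha$ for every $L(t)=\beta+\kappa t$ in $\cL$.

Write $\langle\eta,x\rangle=\sum_i\eta_ix_i$, and consider $G_0=f+\langle\eta,x\rangle$ on $X\times\C^r$. On $U_0$ we have $f=f(z,0)+\langle a,x\rangle$ for a holomorphic map $a$, and $a(P)=0$ because $df(P)=0$. Thus $G_0=f(z,0)+\langle\eta+a,x\rangle$. By Thom--Sebastiani, the minimal exponent of $G_0$ is $\geq\alpha_Y+r$ on $U_0\times\C^r$, with equality at $(P,0)$. Restriction to $\eta=0$ gives
\begin{equation}\label{eq_upper}
\alpha\leq\alpha_Y+r.
\end{equation}
If $\kappa=1$, then $\beta=L(-r)+r\geq\alpha$ by Lemma~\ref{lem_left} and (\ref{eq_upper}). If $\kappa=0$, then $\beta\geq\alpha^\circ\geq\alpha$ by Lemma~\ref{lem_constant}. From now on we assume $\kappa\neq 0,1$, and we fix $\varphi$ such that $\zeta_\varphi$ has a pole along $s=-L(t)$.

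For $k\geq 2$, let $G_k=f+u^k\langle w,x\rangle$ on $X\times(\C^r\sm\{0\})\times\C$. Its minimal exponent is $\geq\alpha$ at all points over $U_0$. Where $u=0$, this follows by Restriction. Where $u\neq 0$, the function $G_k$ is a smooth pull-back of $G_0$, and we use (\ref{eq_upper}). Consider
$$I(s)=\int|G_k|^{2s}\varphi(z,x)\chi(w)\,dz\,dx\,dw\,du,$$
where $u$ runs over all of $\C$. For nonzero $A,B\in\C$ and $-1<\re s<-1/k$, the complex beta integral gives
$$\int_\C|A+Bu^k|^{2s}du=c_k(s)|A|^{2s+2/k}|B|^{-2/k},\qquad
c_k(s)=\frac{\pi}{k}\cdot\frac{\Gamma(\frac1k)\Gamma(s+1)\Gamma(-s-\frac1k)}{\Gamma(1-\frac1k)\Gamma(-s)\Gamma(s+1+\frac1k)}.$$
Since $\chi$ is radial, we also have $\int|\langle w,x\rangle|^{-2/k}\chi(w)\,dw=C'_k\|x\|^{-2/k}$, with $0<C'_k<\infty$. For small $\epsilon>0$, the function $|f|^{-2\epsilon}\|x\|^{-2/k}$ is integrable on the support of $\varphi$, by H\"older's inequality. Hence $I(s)$ converges absolutely for $-1/k-\epsilon<\re s<-1/k$, and there
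\begin{equation}\label{eq_I}
I(s)=C'_k\,c_k(s)\,\Gamma\left(s+1+\tfrac1k\right)\zeta_\varphi\left(s+\tfrac1k,-\tfrac1k\right).
\end{equation}

We claim that in the region $-\alpha<\re s<-1/k$, the continuation of $I$ has poles only at integers. Write $I=I_0+I_\infty$, by inserting $\psi(u)$ and $1-\psi(u)$, where $\psi\in C_c^\infty(\C)$ equals $1$ on a large disc. For $I_0$ the claim follows from Theorem~\ref{thm_DLY}. In $I_\infty$ we put $v=1/u$ and obtain
$$I_\infty(s)=\int|v^kf+\langle w,x\rangle|^{2s}\,|v|^{2(-ks-2)}\,\Phi\,dz\,dx\,dw\,dv,$$
where $\Phi$ is smooth with compact support, on which $|v|$ is small. On this support, the gradient of $v^kf+\langle w,x\rangle$ with respect to $x$ is close to $w$, hence nonzero. So this function and $v$ are locally part of a coordinate system. It follows that $I_\infty$ can have a pole only where $s$ or $-ks-2$ is a negative integer. The second case does not occur for $\re s<-1/k$, which proves the claim.

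For $k\gg 0$, Remark~\ref{rmk_specialize}a) shows that $\zeta_\varphi(s+1/k,-1/k)$ has a pole at $s_k=-\beta+(\kappa-1)/k$. Since $\beta>0$ and $\kappa\neq 0,1$, for $k\gg0$ we have $s_k<-1/k$, and neither $s_k$ nor $s_k+1/k$ is an integer. The other factors in (\ref{eq_I}) are then finite and nonzero at $s_k$, so $s_k$ is a pole of $I$. By the claim, $s_k\leq-\alpha$. Letting $k\to\infty$ gives $\beta\geq\alpha$.
\end{proof}

The three theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm_formula}]
For $t\in[-r,0]$, let $\Lambda(t)=\min_{L\in\cL}L(t)$. The elements of $\cL$ have finitely many slopes, and only finitely many of them have $\beta$ below a given bound. So $\Lambda$ is the minimum of finitely many of them. It is nondecreasing, concave and piecewise linear, with rational break points. By Lemmas~\ref{lem_left} and \ref{lem_right}, we have $\Lambda(-r)=\alpha_Y$ and $\Lambda(0)=\alpha$.

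Let $\ell_1,\ldots,\ell_N$ be the lengths of the maximal intervals on which $\Lambda$ is linear with positive slope. By Lemma~\ref{lem_slope}, these slopes are $1/\rho_i$, with $\rho_i\in R_P(f,Y)$. Hence $\alpha-\alpha_Y=\sum_i\ell_i/\rho_i$. If $\sum_i\ell_i<r$, then on some interval $\Lambda$ equals a constant $\beta\in\cL$, and Lemma~\ref{lem_constant} gives $\alpha\geq\beta\geq\alpha^\circ$. This proves i).

For ii), we first show that the following holds in a neighborhood $V$ of $P$:
\begin{itemize}
\item[$(*)$] if $Q\in H\cap(f=0)$ and $T_QH$ is a limit of hyperplanes $\ker df(Q_k)$, where $Q_k\to Q$ and $f(Q_k)\neq 0$, then $Q=P$.
\end{itemize}
This is clear if $f\vert_H$ has an isolated singularity. In the other case, take a stratification of $(f=0)$ satisfying Thom's condition $a_f$, which exists by \cite{Hironaka}. Every limit as in $(*)$ contains the tangent space of the stratum through $Q$. By Bertini's theorem, a general $H$ is transverse to the strata in a punctured neighborhood of $P$, and $(*)$ follows. We also take $V$ connected and so small that the critical points of $f$ and of $f\vert_H$ in $V$ lie in $(f=0)$.

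By $(*)$, the closure of $\{df\wedge dx=0,\ f\neq 0\}$ meets $H\cap V$ at most in $P$, so at $P$ it is a curve or empty. Along a parametrization of a branch, all $\partial f/\partial z_k$ vanish, hence $x\,\partial f/\partial x$ and $f$ have the same order. Thus each branch is a polar arc, and its quotient lies in $R_P(f,H)$.

Conversely, let $\gamma$ be a polar arc centered in $V$, with quotient $\rho$. By the proof of Lemma~\ref{lem_polar}, the hyperplane $\ker df$ tends along $\gamma$ to $T_{\gamma(0)}H$. So every such arc is centered at $P$. Form $W=W_{f,x}$ over $V$, and put $t(\tau)=-\big(\frac{x}{f}\frac{\partial f}{\partial x}\big)(\gamma(\tau))$. Then $t$ and $df/f+t\,dx/x$ are holomorphic along $\gamma$, and taking residues as in Lemma~\ref{lem_W} gives $t(0)=-\rho$. Hence $W$ contains a point of the form $(P,\xi_0,1,-\rho)$.

Let $\Delta=\C\cdot(1,-\rho)$, and let $C$ be any component of $W\cap(fx=0)$ with $\Delta_C=\Delta$; we have just seen that one exists. By Lemma~\ref{lem_W}, each point of $C$ with $(s,t)\neq(0,0)$ lies over the center of a polar arc, hence over $P$. Thus $C\subseteq T^*_PX\times\Delta$, and equality holds since both have dimension $n+1$. In particular, $q=(P,0,1,-\rho)\in W$.

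The set $W\cap(\xi=0)$ has dimension $\geq 2$ at $q$. Near $q$, its intersection with $(fx=0)$ lies in $\{(P,0)\}\times\Delta$, which has dimension $1$. So there is an arc in $W\cap(\xi=0)$ that is centered at $q$ and not contained in $(fx=0)$. Its image in $X$ lies on the polar curve and has quotient $\rho$, by Lemma~\ref{lem_W}. This proves ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
If $P$ is a smooth point of $(f=0)$, then $\me_P(f)=\infty$ and there is nothing to prove. Otherwise, Theorem~\ref{thm_formula}i) shows that if $\overline\rho\geq1$ is an upper bound for $R_P(f,Y)$, then
\begin{equation}\label{eq_general}
\me_P(f)\geq\min\left\{\me_P(f\vert_Y)+r/\overline\rho,\ \me_P(f;X\sm Y)\right\}.
\end{equation}
By Lemma~\ref{lem_polar}, we may take $\overline\rho=1+\theta_P(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ideals}]
As in \cite{Chen}, we pass to the function $F=\sum_iy_if_i$ on $X\times\C^c$. Its singularities are in general not isolated, even when $\fra$ defines an isolated singularity.

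i) By \cite{Mustata}, for every Zariski open $V\subseteq X$, the minimal exponent of $F$ on $V\times\C^c$ is the log canonical threshold of $\fra$ on $V$. Rescaling $y$ and using semicontinuity, we obtain
$$\me_{(Q,y)}(F)\geq\me_{(Q,0)}(F)=\lct_Q(\fra).$$
The same holds on $Y$. By (\ref{eq_general}), applied to $F$ and $Y\times\C^c$ at the singular point $(P,0)$, it suffices to bound $R_{(P,0)}(F,Y\times\C^c)$ by $1+\theta_P(\fra)$.

Let $(\gamma,y)$ be a polar arc with quotient $\rho$, and put $m=\ord(F)$. The fields $\partial/\partial y_i$ are tangent to $Y\times\C^c$, so $\ord_\gamma(\fra)\geq m$. The reverse inequality is clear, hence $(\gamma,y)$ is admissible. The coefficients of $\sum_iy_idf_i$ lie in $J_F$, so by Lemma~\ref{lem_polar} they have order $\geq(1-1/\rho)m$. The required bound follows from (\ref{eq_theta_ideal}).

ii) We may assume that the sequence is regular on $X$. By \cite[Theorem~1.1]{CDMO}, the minimal exponent of $Z$ on a Zariski open set $V$ is that of $F$ on $V\times(\C^c\sm\{0\})$. Since ${\mathbf P}^{c-1}$ is proper, this gives
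\begin{equation}\label{eq_CDMO}
\me_Q(X,Z)=\min_{y\neq 0}\me_{(Q,y)}(F).
\end{equation}
We may assume that $\me_P(X,Z)<\infty$. Choose $y_0\neq 0$ that achieves the minimum for $Q=P$. On $X'=X\times\C^c\times\C^r\times\C^r$, with coordinates $y,\eta,u$ on the last three factors, consider
$$G=F+\sum_{j=1}^r\eta_j(g_j-u_j),\qquad Y'=(u=0),\qquad P'=(P,y_0,0,0).$$
The singular points of $(G=0)$ are the points $(Q,y,0,g(Q))$, where $(Q,y)$ is a singular point of $(F=0)$. By Thom--Sebastiani, the minimal exponent there is $\me_{(Q,y)}(F)+r$. If such a point is not on $Y'$, then $Q\notin Z'$. Finally, $G\vert_{Y'}=\sum_iy_if_i+\sum_j\eta_jg_j$. Using (\ref{eq_CDMO}) for $Z$ and for $Z'$, we get
$$\me_{P'}(G)=\me_P(X,Z)+r,\qquad\me_{P'}(G\vert_{Y'})\geq\me_P(X,Z'),$$
$$\me_{P'}(G;X'\sm Y')\geq\me_P(X,Z;X\sm Z')+r.$$
By (\ref{eq_general}), it suffices to bound $R_{P'}(G,Y')$ by $1+\theta_P(\fra)$.

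Let $(\gamma,y,\eta,u)$ be a polar arc with quotient $\rho$, and put $m=\ord(G)$. We may assume $\rho>1$. The functions $f_i=\partial G/\partial y_i$ and $g_j-u_j=\partial G/\partial\eta_j$ have order $\geq m$. The ideal $J_G$ contains the $\eta_j=-\partial G/\partial u_j$, and hence also the coefficients of $\sum_iy_idf_i$. By Lemma~\ref{lem_polar}, all of these have order $\geq(1-1/\rho)m>0$. It follows that $\ord(G-F)>m$, so $\ord(F)=m$ and $(\gamma,y)$ is admissible. The bound again follows from (\ref{eq_theta_ideal}).
\end{proof}

\section{Examples}

The first two examples show that each term in Theorem~\ref{thm_main} can give the exact value for a non-isolated singularity.

\begin{eg}
Let $f$ be a product of $d>n$ general linear forms on $\C^n$, and let $Y$ be a general linear subspace of codimension $r<n$. For $n\geq 3$, the singularity at $0$ is not isolated. Blowing up the origin gives a log resolution, hence $\me_0(f)=n/d$ and $\me_0(f\vert_Y)=(n-r)/d$, while $\me_Q(f)\geq1$ for $Q\neq 0$.

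Near a zero of $f$ on the unit sphere, $f$ is a product of $k<n$ coordinates, so $\|df\|\geq C|f|^{(k-1)/k}$. Away from the zeros of $f$, we have $df\neq0$ by Euler's identity. By homogeneity, $\|df\|\geq C|f|^{(d-1)/d}$ on $\C^n$, and a general line shows that $\theta_0(f)=d-1$. Therefore
$$\me_0(f)=\me_0(f\vert_Y)+\frac{r}{1+\theta_0(f)}.$$
\end{eg}

\begin{eg}
Let $f=x^2-y^2z$ and $H=(z=y)$. We have $\me_Q(f)=1$ along the $z$-axis, and $\me_0(f\vert_H)=5/6$. The polar curve is the line $x=y+2z=0$, with quotient $3$. Since $J_f=(x,yz,y^2)$, we have $|f|\leq C\|df\|^{3/2}$ near $0$, so $\theta_0(f)=2$. The first term in Theorem~\ref{thm_main} is $7/6>\me_0(f)$, so the second term cannot be omitted. In Theorem~\ref{thm_formula} the drop is $\frac12\cdot\frac13$, and $\sum_i\ell_i=\frac12<r$.
\end{eg}

The bound for complete intersections is sharp as well.

\begin{eg}
Let $Z\subset\C^n$ be defined by the ideal $\fra$ of general forms $f_1,\ldots,f_c$ of degrees $2\leq d_1\leq\cdots\leq d_c=d$. Let $Y$ be a general linear subspace of codimension $r$, with $n-r\geq\sum_id_i$. By the main theorem of \cite{CDM}, we have $\me_0(\C^n,Z)=c+(n-\sum_id_i)/d$, and the same formula holds for $Z\cap Y\subset Y$, with $n-r$ in place of $n$. So the drop is $r/d$.

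We check that $\theta_0(\fra)\leq d-1$, which forces equality in Theorem~\ref{thm_ideals}ii). Since $Z\sm\{0\}$ is smooth, only arcs centered at $0$ matter. For the same reason, homogeneity gives
$$\sum_i|f_i(x)|+\|x\|\cdot\Big\|\sum_iy_idf_i(x)\Big\|\geq C\|x\|^d\quad\text{for}\quad\|x\|\leq 1,\ \|y\|=1.$$
For an admissible pair, define $m$ and $j$ as in Remark~\ref{rmk_theta}, and let $e=\ord_\gamma(\frm_0)$. Differentiating $\sum_iy_if_i(\gamma)$ gives $m\geq j+e$, and then the displayed inequality gives $j+e\leq de$. Hence $j/m\leq(d-1)/d$.
\end{eg}

The last example shows that the largest polar quotient cannot be replaced by the mean, even for log canonical thresholds of isolated singularities.

\begin{eg}\label{eg_mean}
Let $f=x^4+x^2y^2+y^5+y^4z+z^6$, and let $H$ be a general plane through $0$. The partial derivatives are
$$2x(2x^2+y^2),\qquad y(2x^2+5y^3+4y^2z),\qquad y^4+6z^5.$$
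Splitting the intersection number according to the displayed factors gives $\mu^{(3)}=5+14+10+20=49$. The curve $(f\vert_H=0)$ consists of a cusp and two smooth branches, with three distinct tangents, so $\mu^{(2)}=10$.

The initial form of $f\vert_H$ is $x^2(x^2+y^2)$, which has log canonical threshold $1/2$. The initial form of $f$ for the weights $(3,3,2)$ is $x^2(x^2+y^2)+z^6$, which has log canonical threshold $2/3$. By semicontinuity, these are lower bounds for $\lct_0(f\vert_H)$ and $\lct_0(f)$. The corresponding monomial valuations give the upper bounds $2/4$ and $8/12$. Therefore
$$\me_0(f)-\me_0(f\vert_H)=\frac16<\frac{10}{59}=\frac{1}{1+\mu^{(3)}/\mu^{(2)}}.$$
\end{eg}

\end{document}
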